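\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate}
\usepackage[margin=2cm]{geometry}
\allowdisplaybreaks[4]
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\esup}{ess\,sup}
\DeclareMathOperator*{\einf}{ess\,inf}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{On the Doi-Edwards rheological model for polymer melts: the sharp threshold between global existence and breakdown for shear flows.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The steady shear stress of the Doi-Edwards fluid has a maximum at a critical shear rate $\kappa_c$. We prove that $\kappa_c$ is the exact threshold for global existence near a steady shear flow. The model is taken with independent alignment, at any Reynolds number, and without Newtonian viscosity. Below $\kappa_c$, small shearing disturbances give global solutions which stay hyperbolic and return to the steady flow. If the shear rate exceeds $\kappa_c$ somewhere, there are disturbances, arbitrarily small in any Sobolev norm, after which the solution breaks down in finite time: it has no Lipschitz continuation in the domain of hyperbolicity. When a Newtonian viscosity is added, the stability result also covers shear banded flows.
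\end{abstract}

\section{Introduction.}

Most molecular models of entangled polymer liquids descend from the reptation theory of Doi and Edwards (DE) \cite{de3,de4}. One prediction of this theory has been debated ever since it was made. The steady shear stress is not a monotone function of the shear rate, but reaches a maximum at a critical rate $\kappa_c$. Doi and Edwards \cite{de4} expected the flow to be unstable past this maximum. McLeish and Ball \cite{mb} related it to the spurt effect, and it remains a standard explanation of shear banding (see \cite{ngo} for a recent account). Our aim is to decide what the time dependent equations do on either side of $\kappa_c$.

Under the Independent Alignment Approximation (IAA), shear flows between two parallel walls obey
\begin{equation}\label{i1}
\rho v_t=\nu v_{xx}+\theta_x+f,\qquad
\theta(x,t)=\int_0^\infty m(s)\,h\Big(\int_{t-s}^t v_x(x,\tau)\ud\tau\Big)\ud s .
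\end{equation}
Here $x\in\Omega=(0,1)$, $v$ is the velocity, $\theta$ the polymer stress, $f$ the driving force and $\rho>0$ the dimensionless density. The DE model proper has Newtonian viscosity $\nu=0$. The memory function and the strain function are
\begin{equation}\label{i2}
m(s)=\sum_{p=1,3,5,\dots}e^{-p^2s},\qquad
h(y)=\frac1{4\pi}\int_{S_2}\frac{(n_1+yn_2)\,n_2}{(n_1+yn_2)^2+n_2^2+n_3^2}\ud n ,
\end{equation}
where $S_2$ is the unit sphere. This is a K-BKZ law with a singular kernel, since $m(s)$ behaves like $s^{-1/2}$ near $0$. The function $h$ is not monotone: it increases up to a strain $y_*$ and then decreases to $0$.

Ciuperca, Heibig and Palade \cite{chp} proved that, for $\nu=0$, small data near the rest state give global solutions which stay in the domain of hyperbolicity.\footnote{In their notation $h=-g_{DE}/(4\pi)$ and $m=-a_{DE}'$. In the arXiv version the sum defining $a_{DE}$ is printed without its slowest mode. We keep all the modes, as in \cite{de3}.} Earlier results for K-BKZ fluids are due to Renardy, Hrusa and Nohel \cite{rhn}, Brandon and Hrusa \cite{bh} and Engler \cite{en}. The global results in these works require $h$ to be increasing, or keep all the relative strains in an interval where it is. No steady shear flow of the DE fluid other than rest has this property, because its relative strain $sv_x$ is unbounded in $s$. For $\nu>0$ the momentum equation is parabolic, and global solutions are known in two dimensions even without the IAA, see Chupin \cite{ch}. That result does not address the stability of a given flow.

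The role of a stress maximum has been studied mostly for differential models. Linear instability on the decreasing branch goes back to Yerushalmi, Katz and Shinnar \cite{yks}. Guillop\'e and Saut \cite{gs} proved nonlinear stability results for Oldroyd fluids. Spurt and discontinuous steady states were analysed by Malkus, Nohel and Plohr \cite{mnp} without inertia, by Nohel, Pego and Tzavaras \cite{npt} for a model problem, and by Nohel and Pego \cite{np} with small inertia. These nonlinear results use a Newtonian viscosity and finitely many relaxation times. Without viscosity, Slemrod \cite{sl} showed for an exponential kernel that disturbances with large gradients can end in a singularity. Change of type is discussed in \cite{jrs}. To our knowledge, neither the nonlinear stability of a nontrivial steady flow nor breakdown from small smooth disturbances has been proved for \eqref{i1}--\eqref{i2} with $\nu=0$.

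We prove both, for every $\rho>0$, and the two ranges meet at $\kappa_c$. Only shearing disturbances are considered, and we leave open the borderline case where the largest shear rate equals $\kappa_c$.

Section \ref{s2} contains the statements and an outline of the proofs.

In Section \ref{s3} we show that the slope of the flow curve controls the linearized dissipation at all frequencies, and deduce two G\aa rding inequalities.

In Section \ref{s4} we construct exact solutions near approximate ones.

Section \ref{s5} treats a single fluid element under constant stress, and the main results are proved in Section \ref{s6}.

The computations specific to $h$ are gathered in the Appendix.

\section{Presentation of the problem and of the main results.}\label{s2}

For a bounded shear rate history $r=r(t)$ we set
\[
I_r(t,s)=\int_{t-s}^t r(\tau)\ud\tau,\qquad
\Theta[r](t)=\int_0^\infty m(s)h(I_r)\ud s,\qquad
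G[r](t)=\int_0^\infty m(s)h'(I_r)\ud s .
\]
When $r$ also depends on $x$, this variable is a parameter. The flow curve is the odd function
\[
S(\kappa)=\Theta[\kappa]=\int_0^\infty m(s)h(\kappa s)\ud s .
\]
By Lemma \ref{flow} below, there is a number $\kappa_c>0$ such that $S'(\kappa)>0$ for $|\kappa|<\kappa_c$ and $S'(\kappa)<0$ for $|\kappa|>\kappa_c$.

The data consist of a reference flow $V(x,t)$, independent of $t$ for $t\le0$, and of a disturbing force $f_1$, equal to $0$ for $t\le0$. We look for $v$ such that
\begin{equation}\label{P}
\begin{cases}
\rho v_t=\big(\nu v_x+\Theta[v_x]\big)_x+f_0+f_1,\qquad f_0:=-\big(\nu V_x+S(V_x)\big)_x,\\
v=V\ \text{ for }x\in\partial\Omega,\qquad v=V\ \text{ for }t\le0 .
\end{cases}
\end{equation}
Thus $V(\cdot,t)$ is a steady flow for the force $f_0(\cdot,t)$ and the current wall velocities. Couette flow corresponds to $V=\kappa x$ and $f_0=0$, and Poiseuille flow to a constant $f_0$ and fixed walls.

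A \emph{solution on $[0,T]$} is a Lipschitz function on $\overline\Omega\times(-\infty,T]$ which satisfies \eqref{P}, the equation being understood in the sense of distributions. A \emph{global solution} is a solution on $[0,T]$ for every $T$. Observe that
\begin{equation}\label{dth}
\partial_t\Theta[r]=G[r]\,r-\int_0^\infty m(s)h'(I_r)\,r(t-s)\ud s .
\end{equation}
So $G[v_x]$ is the instantaneous shear modulus, and for $\nu=0$ the characteristic speeds are $\pm\sqrt{G[v_x]/\rho}$. We call a solution \emph{hyperbolic} if $\einf G[v_x]>0$. Every steady flow is hyperbolic, whatever its shear rate (Lemma \ref{flow}).

For the first result we fix $\nu\ge0$ and a compact set $\J\subset\{\kappa:\ \nu+S'(\kappa)>0\}$. For $\nu=0$ this is any compact subset of $(-\kappa_c,\kappa_c)$. We assume:
\begin{enumerate}[$(H_1).$]
\item $V\in C^\infty(\R;W^{1,\infty}(\Omega))$ and $f_1\in C^\infty(\R;L^2(\Omega))$,
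\item $V_x(x,t)\in\J$ almost everywhere.
\end{enumerate}
The data are measured by
\[
\mathcal D=\esup_{x\in\Omega}\|V_{xt}(x,\cdot)\|_{H^7(\R)}+\|V_t\|_{H^7(\R;L^2(\Omega))}+\|f_1\|_{H^7(\R;L^2(\Omega))}.
\]
This quantity involves the rate of change of $V$ but not its size.

\begin{theorem}[\textbf{Global existence below the threshold}]\label{T1}
Let $\rho>0$ and $\nu\ge0$. There are $\delta,C>0$, depending only on $\rho,\nu,\J$, with the following property. If $(H_1)$, $(H_2)$ hold and $\mathcal D\le\delta$, then \eqref{P} has a unique global solution. It is hyperbolic, and
\[
\|v_x-V_x\|_{L^\infty(\Omega\times\R)}+\|v-V\|_{H^5(\R;H^1(\Omega))}\le C\mathcal D .
\]
In particular $\|(v-V)(\cdot,t)\|_{H^1(\Omega)}\to0$ as $t\to+\infty$.
\end{theorem}

\begin{theorem}[\textbf{Breakdown above the threshold}]\label{T2}
Let $\rho>0$ and $\nu=0$. Let $V\in C^\infty(\overline\Omega)$ be a steady flow with $\max|V'|>\kappa_c$. For every integer $k\ge0$ and every $\varepsilon>0$ there are times $0<\tau_0<\tau_1<\tau_2<\tau_1+\varepsilon$ and a force $f_1\in C^\infty(\overline\Omega\times\R)$, with
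\[
f_1=0\ \text{ for }t\notin(0,\tau_0),\qquad \|f_1\|_{H^k(\Omega\times\R)}\le\varepsilon,
\]
for which the following holds.
\begin{enumerate}[(i)]
\item Problem \eqref{P} has a unique solution on $[0,\tau_1]$, and it is hyperbolic. It satisfies $|v_x-V'|\le\varepsilon$ for $t\le\tau_0$, and $|v-V|+|\Theta[v_x]-S(V')|\le\varepsilon$ for $t\le\tau_1$. At time $\tau_1$,
\[
\einf_{x\in\Omega}G[v_x]\le\varepsilon,\qquad \esup_{x\in\Omega}|v_x|\ge1/\varepsilon .
\]
\item Problem \eqref{P} has no solution on $[0,\tau_2]$ with $G[v_x]\ge0$ almost everywhere.
\end{enumerate}
\end{theorem}

\begin{remark}
Take $\nu=0$ and $V=\kappa x$. The statement that small disturbances give global solutions in the domain of hyperbolicity, obtained in \cite{chp} for $\kappa=0$, is true for $|\kappa|<\kappa_c$ and false for $|\kappa|>\kappa_c$, in one and the same norm. Theorem \ref{T1} does not literally contain the theorem of \cite{chp}: we ask for more regularity in time, and we allow no jump of the velocity at $t=0$.
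\end{remark}

\begin{remark}
Theorem \ref{T1} also applies to large forces acting on a fluid at rest. Throughout the paper $\zeta$ denotes a smooth nondecreasing function equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,+\infty)$. Let $\nu=0$ and $|F|<2S(\kappa_c)$. Define $V$ by $S(V_x)=F\zeta(\varepsilon t)(\frac12-x)$, $|V_x|<\kappa_c$ and $V(0,t)=0$. Then both walls are fixed, $f_0=F\zeta(\varepsilon t)$, and $\mathcal D=O(\sqrt\varepsilon)$ when $f_1=0$. Hence a slow start-up gives a global solution which converges to Poiseuille flow. For $|F|>2S(\kappa_c)$ no steady flow exists, since $|S|\le S(\kappa_c)$.
\end{remark}

\begin{remark}
For small $\nu>0$ the function $\nu\kappa+S(\kappa)$ has a second increasing branch at high shear rates, and $V_x$ may jump between the branches. Theorem \ref{T1} gives the nonlinear stability of all these shear banded flows, for every $\rho$.
\end{remark}

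We now describe the stages of the proofs. The linearization of $\Theta$ at $r$ is
\[
(\K_ru)(t)=\int_0^\infty m(s)h'(I_r)\,I_u\ud s .
\]
For constant $r=\kappa$ it is a convolution with Laplace symbol
\[
\eta_\kappa(z)=\int_0^\infty m(s)h'(\kappa s)\frac{1-e^{-zs}}{z}\ud s,\qquad \eta_\kappa(0)=S'(\kappa).
\]
The kernel changes sign, so the usual criteria for positivity do not apply. We show that, nevertheless, $\nu+\eta_\kappa(\lambda)>0$ at one real $\lambda\ge0$ forces $\nu+\re\eta_\kappa>0$ on the whole line $\re z=\lambda$. With $\lambda=0$, energy estimates in the manner of \cite{bh,chp} then give Theorem \ref{T1}. We differentiate only in time, so the estimates do not depend on how fast the reference flow varies in $x$.

This last feature is essential for Theorem \ref{T2}. A very thin layer of fluid cannot change the stress around it, so it evolves under constant stress. For $\kappa>\kappa_c$ the equation $\Theta[r]=S(\kappa)$ has a solution which leaves $r=\kappa$ by accelerating. We prove that the acceleration never stops, that $G[r]$ vanishes in finite time, and that after this time no strain history can sustain the stress. We place this solution in a thin layer and correct it to an exact solution of \eqref{P}. The use of an approximate unstable solution together with a nearly sharp growth bound is in the spirit of Grenier \cite{gr}. Finally, a relative energy estimate (see Dafermos \cite{da}) shows that a continuation with $G\ge0$ would have to sustain the stress.

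\section{Preliminaries.}\label{s3}

The letters $c,C$ denote positive constants which may change from line to line. Integrals in $s$ without limits are taken over $(0,+\infty)$.

\begin{lemma}\label{lm}
Let $\Lambda=-m'/m$.
\begin{enumerate}[(i)]
\item $\Lambda$ is decreasing, $s\Lambda(s)$ is strictly increasing, and $\Lambda(s)\ge\max\{1,1/(2s)\}$.
\item $m(s)+s|m'(s)|\le Cs^{-1/2}e^{-s/2}$, and $0.8\le4\sqrt{s/\pi}\,m(s)\le1$ for $0<s\le0.9$.
\end{enumerate}
\end{lemma}

\begin{proof}
The series \eqref{i2} shows that $m$ is log-convex, that $\Lambda\ge1$, and gives the decay at infinity. By the Poisson formula and Jacobi's product formula, with $q=e^{-\pi^2/(4s)}$,
\[
4\sqrt{s/\pi}\,m(s)=\sum_{n\in\mathbb Z}(-1)^nq^{n^2}=\prod_{n\ge1}(1-q^{2n})(1-q^{2n-1})^2 .
\]
This quantity lies in $[1-2q,1]$, and $q<0.1$ for $s\le0.9$. Moreover $s\Lambda(s)-\frac12$ is a sum of terms $(b/s)/(e^{b/s}-1)$ with $b>0$. Each of them is positive and strictly increasing in $s$.
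\end{proof}

For $b>0$ let $h_b(y)=y/(y^2+b^2)$. The next Lemma contains everything we need about $h$.

\begin{lemma}\label{lh}
\begin{enumerate}[(i)]
\item One has $h=\int h_b\ud\Pi(b)$, where $\Pi$ is a probability measure on $[2,+\infty)$ with $\Pi(\{2\})=1/\sqrt2$ and $\int b^{-2}\ud\Pi=1/5$.
\item There is $y_*<\pi/\sqrt2$ such that $h'>0$ on $[0,y_*)$ and $h'<0$ on $(y_*,+\infty)$.
\item Let $Y$ be continuous and concave on $[0,+\infty)$, with $Y(s)\ge\frac53s$. Let $d>0$ be bounded and nondecreasing on $(0,+\infty)$. Then
\[
\int m(s)\,d(s)\Big[h''(Y(s))+\tfrac3{10}h'(Y(s))\Big]\ud s<0 .
\]
\item If $\alpha>0$, $0\le l\le\alpha$ and $\beta\ge\sqrt2$, then
\[
\int_0^\infty h_1'(y)e^{-\alpha y}\big[l(1-\cos\beta y)+\beta\sin\beta y\big]\ud y>0 .
\]
If $\alpha\ge6/5$, then $\int_0^\infty yh_1'(y)e^{-\alpha y}\ud y\ge0$.
\end{enumerate}
\end{lemma}

The proof is given in the Appendix. By (i), $h$ is odd, positive on $(0,+\infty)$, and holomorphic and bounded in the strip $|\im y|\le1$. Also $h(y)\to0$ and $y^2h'(y)\to-1$ as $y\to\pm\infty$.

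We shall often use the simplest variation diminishing rule (see \cite{ka}). Let $g$ be positive on $(0,y_0)$ and negative on $(y_0,+\infty)$. Let $\varpi_1,\varpi_2$ be positive weights with $\varpi_1/\varpi_2$ strictly decreasing. Then
\begin{equation}\label{rule}
\int_0^\infty g\,\varpi_2\ge0\quad\Longrightarrow\quad\int_0^\infty g\,\varpi_1>0 .
\end{equation}
Indeed, $g(\varpi_1-c\varpi_2)>0$ away from $y_0$ when $c=\varpi_1(y_0)/\varpi_2(y_0)$.

\begin{lemma}\label{flow}
\begin{enumerate}[(i)]
\item $G[\kappa]>0$ for every $\kappa\in\R$.
\item There is $\kappa_c\ge5/3$ such that $S'(\kappa)>0$ for $|\kappa|<\kappa_c$ and $S'(\kappa)<0$ for $|\kappa|>\kappa_c$.
\item If $0\le\lambda_1<\lambda_2$ and $\eta_\kappa(\lambda_1)\ge0$, then $\eta_\kappa(\lambda_2)>0$. For $|\kappa|>\kappa_c$ the function $\eta_\kappa$ has exactly one positive zero $z_\kappa$, and $z_\kappa$ is bounded when $\kappa$ is bounded.
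\end{enumerate}
\end{lemma}

\begin{proof}
The case $\kappa=0$ is clear, and by symmetry we may take $\kappa>0$.

(i) An integration by parts gives $\kappa G[\kappa]=\int|m'(s)|h(\kappa s)\ud s>0$.

(ii) We have $\kappa^2S'(\kappa)=\int_0^\infty y\,m(y/\kappa)h'(y)\ud y$. For $\kappa_1<\kappa_2$ the ratio $m(y/\kappa_1)/m(y/\kappa_2)$ is strictly decreasing in $y$, because $s\Lambda(s)$ is strictly increasing. By \eqref{rule}, $S'(\kappa_2)\ge0$ implies $S'(\kappa_1)>0$. Since $S>0$ on $(0,+\infty)$ and $S(0)=S(+\infty)=0$, the number $\kappa_c$ exists. Expanding $m$ and $h$, we see that $S'(\kappa)$ is a positive superposition of the integrals $\int_0^\infty yh_1'(y)e^{-\alpha y}\ud y$ with $\alpha=p^2b/\kappa\ge2/\kappa$. So $S'(5/3)\ge0$ by Lemma \ref{lh}(iv).

(iii) Apply \eqref{rule} with $g=m(s)h'(\kappa s)$, noting that $\int_0^se^{-\lambda_2\tau}\ud\tau\big/\int_0^se^{-\lambda_1\tau}\ud\tau$ is strictly decreasing. The rest follows from $\eta_\kappa(0)=S'(\kappa)$ and from the convergence $\lambda\eta_\kappa(\lambda)\to G[\kappa]$ as $\lambda\to+\infty$, which is uniform in $\kappa$.
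\end{proof}

\begin{proposition}\label{pos}
Let $\nu,\lambda\ge0$, and let $\J$ be a compact set such that
\begin{equation}\label{good}
\nu+\eta_\kappa(\lambda)>0\quad\text{for all }\kappa\in\J .
\end{equation}
Then there is $c>0$ such that
\[
\nu+\re\eta_\kappa(\lambda+i\omega)\ge\frac{c}{1+\omega^2}\quad\text{for all }\kappa\in\J,\ \omega\in\R .
\]
\end{proposition}

\begin{proof}
Write $z=\lambda+i\omega$. By symmetry it suffices to consider $\kappa\ge0$ and $\omega\ge0$.

\textbf{Step 1.} We have $\eta_0(z)=\frac15\sum_pp^{-2}(p^2+z)^{-1}$. Hence $\re\eta_0>0$, and $\omega^2\re\eta_0\to+\infty$ as $\omega\to+\infty$. The function $\mu(s)=m(s)(h'(\kappa s)-h'(0))$ is bounded in $W^{1,1}(0,+\infty)$ for $\kappa\in\J$. Therefore $\eta_\kappa-\eta_0=z^{-1}\int\mu\ud s+O(|z|^{-2})$, and the real part of this is $O(\omega^{-2})$. This proves the bound for large $\omega$.

By compactness it remains to prove that $\nu+\re\eta_\kappa(z)>0$ for $\kappa,\omega>0$. In view of \eqref{good}, it is enough to find $\vartheta\in[0,1]$ such that
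\begin{equation}\label{cmp}
\re\eta_\kappa(z)>\vartheta\,\eta_\kappa(\lambda).
\end{equation}

\textbf{Step 2.} Let $s_*=y_*/\kappa$ and $s_1=\pi/(2\omega)$, and suppose that $s_*\le s_1$. Set $C_\omega(s)=\int_0^se^{-\lambda\tau}\cos\omega\tau\ud\tau$, so that $\re\eta_\kappa(z)=\int m\,h'(\kappa s)C_\omega\ud s$. The ratio $C_\omega/C_0$ is a mean value of $\cos\omega\tau$ over $(0,s)$. It is positive and strictly decreasing on $(0,s_1]$. For $s>s_1$ it is smaller than at $s_1$, since $C_\omega(s)\le C_\omega(s_1)$. With $\vartheta=C_\omega(s_*)/C_0(s_*)$ we get $(C_\omega-\vartheta C_0)h'(\kappa s)>0$ for $s\ne s_*$, and \eqref{cmp} follows.

\textbf{Step 3.} Suppose that $s_*>s_1$. Then $\omega>\kappa/\sqrt2$ by Lemma \ref{lh}(ii). A direct computation gives
\[
|z|^2\re\eta_\kappa(z)-\lambda^2\eta_\kappa(\lambda)=\int m(s)h'(\kappa s)e^{-\lambda s}\big[\lambda(1-\cos\omega s)+\omega\sin\omega s\big]\ud s .
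\]
Expand $m$ and $h$, and put $y=\kappa s/b$. The right-hand side becomes a positive superposition of the integrals of Lemma \ref{lh}(iv), with $\alpha=(p^2+\lambda)b/\kappa$, $l=\lambda b/\kappa$ and $\beta=\omega b/\kappa>\sqrt2$. So \eqref{cmp} holds with $\vartheta=\lambda^2/|z|^2$.
\end{proof}

For fixed $\nu,\lambda\ge0$ we write $D=1+\partial_t$ and
\[
|u|_{n,T}^2=\sum_{j=0}^n\int_{-\infty}^Te^{-2\lambda t}|\partial_t^ju|^2\ud t,\qquad
Q_r(E,T)=\int_{-\infty}^Te^{-2\lambda t}\,(\nu E+\K_rE)\,E\ud t .
\]

\begin{lemma}\label{gar}
Let $u\in H^1(-\infty,T)$ vanish near $-\infty$.
\begin{enumerate}[(i)]
\item Assume that $|r|\le B$ and $G[r](T)\ge1/B$. Then, for $E=u_t$ and for $E=Du$,
\[
Q_r(E,T)\ge\frac1{8B}e^{-2\lambda T}u(T)^2-C(B)\,|u|_{0,T}^2 .
\]
\item Assume \eqref{good}. There are $\delta_*,c>0$, depending only on $\nu,\lambda,\J$, such that, if $r(t)\in\J$ and $|r_t(t)|\le\delta_*$ for $t\le T$, then
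\[
Q_r(Du,T)\ge c\big(|u|_{0,T}^2+e^{-2\lambda T}u(T)^2\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $(\partial_t+\partial_s)I_E=E(t)$ and $(\partial_t+\partial_s)I_r=r(t)$. Integrating by parts in $t$ and $s$, we obtain
\begin{equation}\label{id}
Q_r(E,T)=\nu|E|_{0,T}^2+\frac{e^{-2\lambda T}}2\int m\,\big(h'(I_r)I_E^2\big)(T,s)\ud s+\frac12\int_{-\infty}^T\!\!\int e^{-2\lambda t}J_r\,I_E^2\ud s\ud t,
\end{equation}
where $J_r(t,s)=(2\lambda m-m')h'(I_r)-r(t)\,m\,h''(I_r)$. For $E=u_t$ we have $I_E=u(t)-u(t-s)$, and for $E=Du$ the term $I_u$ is added. In both cases $|I_E(\cdot,s)|_{0,T}\le(2+s)|u|_{0,T}$.

(i) Since $|m'|\ge m/(2s)$, there is $s_0=s_0(B)$ such that $h'(I_r)\ge0$ and $J_r\ge0$ for $s\le s_0$, and $\int_{s_0}^\infty m\,h'(I_r(T,s))\ud s\ge1/(2B)$. We discard the range $s\le s_0$ in \eqref{id}. For $s\ge s_0$ the kernels are bounded by $Ce^{-s/2}$. So the last term is at least $-C|u|_{0,T}^2$, and
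\[
e^{-2\lambda T}\int_{s_0}^\infty m(s)\big(I_E(T,s)-u(T)\big)^2\ud s\le C|u|_{0,T}^2 .
\]
Young's inequality gives the result.

(ii) For $t>T$ set $r(t)=r(T)$ and $u(t)=u(T)e^{T-t}$, so that $Du=0$ there. Then $Q_r(Du,T)=Q_r(Du,\infty)$, and it suffices to bound this below by $c|u|^2$, where $|u|=|u|_{0,\infty}$. For constant $r\in\J$, Plancherel's theorem and Proposition \ref{pos} give $Q_r(Du,\infty)\ge c_0|u|^2$.

In general we freeze the coefficients. Let $\chi\in C_c^\infty(-1,1)$ with $\int\chi^2=1$, let $L\ge1$, and put $\chi_\tau(t)=L^{-1/2}\chi((t-\tau)/L)$. Then $\int_\R\chi_\tau(t)^2\ud\tau=1$ and
\[
\int_\R|D(\chi_\tau u)|^2\ud\tau=|Du|^2+L^{-2}\|\chi'\|_{L^2}^2|u|^2 .
\]
For $|t-\tau|\le L$ we have $|J_r-J_{r(\tau)}|\le C\delta_*(L+s)\big(s|m'|+(1+s)m\big)$. Finally, for fixed $s$, the function
\[
I_{D(\chi_\tau u)}-\chi_\tau I_{Du}=\big(\chi_\tau(t)-\chi_\tau(t-s)\big)u(t-s)+\int_{t-s}^t\big(\chi_\tau(t')-\chi_\tau(t)\big)u(t')\ud t'
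\]
has norm at most $CL^{-1}s(1+s)|u|$ in $L^2(e^{-2\lambda t}\ud t\ud\tau)$. Since $s|m'|$ is integrable and decays exponentially, \eqref{id} with $T=\infty$ yields
\[
\Big|Q_r(Du,\infty)-\int_\R Q_{r(\tau)}\big(D(\chi_\tau u),\infty\big)\ud\tau\Big|\le C\big(\delta_*L+L^{-1}\big)|u|^2 .
\]
The integral on the left is at least $c_0|u|^2$. We choose $L$ large and then $\delta_*$ small.
\end{proof}

\section{Approximated problems and estimates.}\label{s4}

Both theorems rest on the following problem for a corrector $w$. The given functions are an approximate shear rate $\bar r$ and a stress error $q$.
\begin{equation}\label{W}
\begin{cases}
\rho w_t=\sigma_x,\qquad \sigma=\nu w_x+\Theta[\bar r+w_x]-\Theta[\bar r]+q,\\
w=0\ \text{ for }x\in\partial\Omega,\qquad w=0\ \text{ for }t\le t_0 .
\end{cases}
\end{equation}
We fix $\nu,\lambda,\J$ satisfying \eqref{good}, and two times $T_0,T_1$. We assume either that $T_0<T_1\le0$, or that $\lambda=0$ and $T_0=T_1=+\infty$. A function is called \emph{$t$-smooth} if, for each finite $T\le T_1$, it is $C^\infty$ from $(-\infty,T]$ into $L^\infty(\Omega)$ and is bounded together with each derivative. The hypotheses are:
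\begin{enumerate}[$(A_1).$]
\item $\bar r$ and $q$ are $t$-smooth, and $q=0$ for $t\le t_0$;
\item for $t\le T_0$ one has $\bar r\in\J$ and $|\partial_t^j\bar r|\le\delta_0$, $1\le j\le7$;
\item if $T_1$ is finite, then $|\partial_t^j\bar r|\le B$ for $t\le T_1$, $0\le j\le7$, and $G[\bar r]\ge1/B$ for $T_0\le t\le T_1$.
\end{enumerate}
We write $\|u\|_{n,T}^2=\int_\Omega|u(x,\cdot)|_{n,T}^2\ud x$ and $[q]=\esup_x|q(x,\cdot)|_{7,T_1}$.

\begin{proposition}\label{cor}
There is $\delta_0>0$ depending only on $\nu,\lambda,\J$, and there are $\varepsilon_0,C>0$ depending also on $\rho,B,T_0,T_1$ but not on $t_0$, with the following property. If $(A_1)$--$(A_3)$ hold and $[q]\le\varepsilon_0$, then \eqref{W} has a Lipschitz solution up to time $T_1$, and
\begin{equation}\label{est}
\|w_x\|_{5,T_1}\le C[q],\qquad\sum_{j=0}^2|\partial_t^jw_x(x,t)|\le C[q]e^{\lambda t},\qquad G[\bar r+w_x]\ge1/C .
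\end{equation}
Any Lipschitz solution defined up to a time $T\le T_1$ coincides with it.
\end{proposition}

\subsection{The regularized problem.}

We first replace $\nu$ in \eqref{W} by a number $\nu'\in[\nu,\nu+1]$ with $\nu'>0$.

\begin{lemma}\label{reg}
The regularized problem has a solution up to time $T_1$ for which $u=w_x$ is $t$-smooth.
\end{lemma}

\begin{proof}
We take the total stress as an unknown, a familiar device in one dimensional viscoelasticity. Let $F[u]=\Theta[\bar r+u]-\Theta[\bar r]+q$. Let $\mathcal H(t)$ be the semigroup generated by $(\nu'/\rho)\partial_x^2$ with Neumann conditions, which is a contraction in $L^\infty(\Omega)$. Consider the Volterra equation
\[
\nu'u(t)=-F[u](t)+\int_0^\infty\mathcal H(s)\,\partial_tF[u](t-s)\ud s,\qquad u=0\ \text{ for }t\le t_0 .
\]
By \eqref{dth}, the map $u\mapsto\partial_tF[u]$ is causal, locally Lipschitz and of linear growth in the norm of $C^0_tL^\infty_x$. The contraction principle and Gronwall's lemma give a continuous solution up to $T_1$. The same argument applies successively in each space $C^j_tL^\infty_x$, because $\partial_t^j$ commutes with the convolution and $\partial_t^{j+1}F[u]$ is affine in $\partial_t^ju$.

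Now $\sigma=\nu'u+F[u]$ satisfies $\sigma_{xx}=\rho u_t$, with $\sigma_x=0$ on $\partial\Omega$. So $w=\rho^{-1}\int_{t_0}^t\sigma_x\ud t'$ is the required solution.
\end{proof}

\subsection{Uniform estimates.}

Let $u=w_x$ be given by Lemma \ref{reg}. Set $r=\bar r+u$ and
\[
\N(T)=\sup_{t\le T}\sum_{j=0}^2\|\partial_t^ju(\cdot,t)\|_{L^\infty(\Omega)}.
\]
Condition \eqref{good} also holds on a compact neighbourhood of $\J$. So, if $\delta_0$ and $\N(T)$ are small, Lemma \ref{gar}(ii) applies to $r(x,\cdot)$ at all times up to $\min\{T,T_0\}$. For $t\le T_0$, the modulus $G[\bar r](t)$ differs by $O(\delta_0)$ from that of the constant history with value $\bar r(t)$. By Lemma \ref{flow}(i) and $(A_3)$, we may therefore also assume that
\begin{equation}\label{Gpos}
G[\bar r+\tilde u]\ge c>0\quad\text{whenever }|\tilde u|\le\delta_1,
\end{equation}
for some $\delta_1>0$. In particular Lemma \ref{gar}(i) applies to $r$ as long as $\N\le\delta_1$.

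\begin{lemma}\label{apr}
If $\delta_0,\delta_1$ are small enough and $\N(T)\le\delta_1$, then
\[
\|u\|_{5,T}\le C[q],\qquad\sum_{j=0}^2|\partial_t^ju(x,t)|\le C[q]e^{\lambda t}\quad\text{for }t\le T,
\]
with $C$ independent of $\nu'$ and $T$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $n=2$ or $n=5$. For $k\le n$ define $R_k$ by
\begin{equation}\label{dk}
D\partial_t^k\sigma=(\nu'+\K_r)D\partial_t^ku+R_k+D\partial_t^kq .
\end{equation}
Then $R_k=P_k+P_{k+1}$, where $P_l=\partial_t^l(\Theta[r]-\Theta[\bar r])-\K_r\partial_t^lu$. We have
\begin{gather*}
P_0=\int m\big[h(I_r)-h(I_{\bar r})-h'(I_r)I_u\big]\ud s,\qquad
P_1=\int m\big[h'(I_r)-h'(I_{\bar r})\big]I_{\bar r_t}\ud s,\\
P_{l+1}=\partial_tP_l+\int m\,h''(I_r)I_{r_t}I_{\partial_t^lu}\ud s .
\end{gather*}
By induction, $R_k$ and $\partial_tR_k$ are finite sums of terms $\int m\,A(I_{\bar r},I_u)I_{g_1}\cdots I_{g_p}\ud s$ with $p\ge2$, where $A$ is bounded with all its derivatives. Each $g_i$ is either $\partial_t^j\bar r$ with $j\ge1$, or $\partial_t^ju$ with $j\le n+1$. At least one is of the second kind, and the total number of derivatives is at most $n+2\le7$.

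For $j\ge1$ we have $I_{\partial_t^ju}=\partial_t^{j-1}u(t)-\partial_t^{j-1}u(t-s)$. Thus the factor with the most derivatives of $u$ has norm $|\cdot|_{0,T}$ at most $(2+s)|u|_{n,T}$. Any other factor containing $u$ has $j\le3$, and is bounded by $(2+s)\N(T)$. Hence, for almost every $x$,
\begin{equation}\label{Rk}
|R_k|_{1,T}\le\beta_T|u|_{n,T}.
\end{equation}
Here $\beta_T=C(\delta_0+\delta_1)$, with an absolute constant $C$, if $T\le T_0$, and $\beta_T=C(B)$ otherwise.

\textbf{Step 2.} Put $X(T)=|u|_{n,T}$ and $Y(T)^2=\frac{\mathrm d}{\mathrm dT}X^2=e^{-2\lambda T}\sum_{k\le n}|\partial_t^ku(T)|^2$. For $g$ vanishing near $-\infty$ we have $e^{-\lambda T}|g(T)|\le C|g|_{1,T}$. An integration by parts then gives
\[
\Big|\int_{-\infty}^Te^{-2\lambda t}g\,D\partial_t^ku\ud t\Big|\le C|g|_{1,T}(X+Y).
\]
We multiply \eqref{dk} by $e^{-2\lambda t}D\partial_t^ku$ and use $\nu'\ge\nu$ and \eqref{Rk}:
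\begin{equation}\label{main}
\sum_{k\le n}Q_r(D\partial_t^ku,T)\le\sum_{k\le n}\int_{-\infty}^Te^{-2\lambda t}D\partial_t^k\sigma\,D\partial_t^ku\ud t+C\big(\beta_TX+[q]\big)(X+Y).
\end{equation}
The same inequality holds at all earlier times.

\textbf{Step 3.} Take $n=5$ and integrate \eqref{main} over $\Omega$. Since $\sigma_x=\rho w_t$ and $w=0$ on $\partial\Omega$, the terms containing $\sigma$ become
\[
-\frac\rho2\int_\Omega\int_{-\infty}^Te^{-2\lambda t}\,\partial_t\big(D\partial_t^kw\big)^2\ud t\ud x\le0 .
\]
Let $\bar X,\bar Y$ be the $L^2(\Omega)$ norms of $X,Y$. Up to time $T_0$, Lemma \ref{gar}(ii) gives
\[
c(\bar X^2+\bar Y^2)\le C\big((\delta_0+\delta_1)\bar X+[q]\big)(\bar X+\bar Y),
\]
with constants depending only on $\nu,\lambda,\J$. So $\bar X+\bar Y\le C[q]$ if $\delta_0+\delta_1$ is small. After time $T_0$, Lemma \ref{gar}(i) gives $\frac{\mathrm d}{\mathrm dT}\bar X^2=\bar Y^2\le C(\bar X^2+[q]^2)$, and Gronwall's lemma leads to the same bound. This proves the first estimate.

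\textbf{Step 4.} By Poincar\'e's inequality $\|\sigma_x\|_{4,T}=\rho\|w_t\|_{4,T}\le\rho\|u\|_{5,T}$. By Step 1, $\|\sigma\|_{4,T}\le C(\|u\|_{5,T}+[q])$. The embedding $H^1(\Omega)\subset L^\infty(\Omega)$ and Step 3 then give $\esup_x|\sigma|_{4,T}\le C[q]$.

Now fix $x$ and take $n=2$. The terms containing $\sigma$ in \eqref{main} are at most $C[q](X+Y)$. The argument of Step 3, without integration over $\Omega$, gives $X+Y\le C[q]$. This is the second estimate.
\end{proof}

\subsection{Passage to the limit.}

\begin{proof}[Proof of Proposition \ref{cor}]
The function $\N$ is continuous and vanishes for $T\le t_0$, and $e^{\lambda t}\le1$ for $t\le T_1$. If $C\varepsilon_0<\delta_1$, Lemma \ref{apr} shows that $\N$ never reaches $\delta_1$. So \eqref{est} holds for the regularized problem. When $\nu>0$ we take $\nu'=\nu$, and existence is proved.

When $\nu=0$, let $w^1,w^2$ be the solutions for the viscosities $\nu_1',\nu_2'$. Put $\gamma=\int_{t_0}^t(w^1-w^2)_x\ud t'$. Then
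\[
\Theta[\bar r+w_x^1]-\Theta[\bar r+w_x^2]=\int_0^1\K_{r^\vartheta}\gamma_t\ud\vartheta,\qquad r^\vartheta=\bar r+\vartheta w_x^1+(1-\vartheta)w_x^2 .
\]
Multiply the difference of the equations by $w^1-w^2$. By \eqref{Gpos} and Lemma \ref{gar}(i), used with $\lambda=0$,
\[
c\|\gamma(T)\|_{L^2}^2\le C\int_{t_0}^T\|\gamma\|_{L^2}^2\ud t+C(\nu_1'+\nu_2')(T-t_0).
\]
Hence the strains converge in $L^2(\Omega)$, locally uniformly in time, as $\nu'\to0$. So do $\Theta$ and $G$. The limit solves \eqref{W} and satisfies \eqref{est}.

For uniqueness, let $w^1$ be this solution and $w^2$ any Lipschitz solution, and suppose that they agree up to some time. Since $w^2_x$ is bounded, $G[r^\vartheta]$ stays uniformly positive a little beyond that time. The last inequality then holds without its final term, and the solutions agree a little longer. So they agree throughout.
\end{proof}

\begin{remark}
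For $\nu=0$ and data which are smooth in $x$, the solutions in Theorems \ref{T1} and \ref{T2}(i) are classical. Indeed $\theta_{xt}=\rho v_{tt}-f_t$ is locally bounded by \eqref{est}. We divide \eqref{dth} by $G$, subtract its values at two points of $\Omega$ and apply Gronwall's lemma. This shows that $v_x$ is Lipschitz in $x$, so that $v$ is locally of class $C^{1,1}$.
\end{remark}

\section{Shearing at constant stress.}\label{s5}

In this Section $\kappa>\kappa_c$ is fixed and $z=z_\kappa$.

\begin{proposition}\label{creep}
There is $\phi\in C^\infty([0,1))\cap C^0([0,1])$ with $\phi(0)=0$ such that the strain $\Gamma(t)=\kappa t+\phi(e^{zt})$ and its rate $r=\Gamma'$ satisfy
\[
\Theta[r]=S(\kappa),\qquad r'>0,\qquad G[r]\ge S(\kappa)/r\qquad\text{for all }t<0 .
\]
As $t\to0^-$ one has $r\to+\infty$ and $G[r]\to0$. Moreover $\Gamma(0)-\Gamma(-s)\ge c\sqrt s$ for all $s>0$.
\end{proposition}

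\begin{proof}
\textbf{Step 1.} We first solve the equation near $t=-\infty$ by a Poincar\'e series. We work in the algebra of real series $\phi(\xi)=\sum_{n\ge1}c_n\xi^n$ with norm $\sum|c_n|$. The equation $\Theta[r]=S(\kappa)$ reads $\mathcal L\phi+\mathcal R(\phi)=0$, where
\[
\mathcal L\xi^n=nz\,\eta_\kappa(nz)\,\xi^n,\qquad
\mathcal R(\phi)=\sum_{j\ge2}\frac1{j!}\int m(s)h^{(j)}(\kappa s)\big(\phi(\xi)-\phi(\xi e^{-zs})\big)^j\ud s .
\]
Since $|h^{(j)}|\le Cj!$, the map $\mathcal R$ is analytic near $0$. It vanishes to second order, and its values are series starting with $\xi^2$. By Lemma \ref{flow}, $\mathcal L\xi=0$, while the multipliers for $n\ge2$ are positive and tend to $G[\kappa]>0$. For small $c_1>0$ the contraction principle therefore solves $\phi=c_1\xi-\mathcal L^{-1}\mathcal R(\phi)$. We obtain a smooth solution near $-\infty$, with $r'>0$ and $r(-\infty)=\kappa$.

\textbf{Step 2.} By \eqref{dth}, the stress remains constant as long as
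\begin{equation}\label{vol}
G[r](t)\,r(t)=\int m(s)h'(I_r)\,r(t-s)\ud s .
\end{equation}
This is a Volterra equation of the second kind with an integrable kernel. By the contraction principle, a continuous solution extends past any time at which $r$ is finite and $G[r]>0$. The extension is smooth. Indeed, if $r\in C^j$, then $G[r]$ and $h'(I_r)$ are $C^{j+1}$ in $t$. The difference quotients of $r^{(j)}$ then solve a linear Volterra equation with convergent data, and they converge near $-\infty$. So they converge at all times.

Let $(-\infty,t_*)$ be the largest interval on which the solution exists with $r'>0$. For $t<t_*$ set
\[
Y(s)=I_r(t,s),\qquad d(s)=r(t)-r(t-s).
\]
Then $Y$ is concave, $Y(s)\ge\kappa s\ge\frac53s$, and $d$ is positive, bounded and increasing. Since $Y'(s)=r(t-s)$ and $|m'|\ge m$, an integration by parts in \eqref{vol} gives
\begin{equation}\label{Gr}
G[r]\,r=\int|m'|\,h(Y)\ud s\ge S(\kappa).
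\end{equation}

\textbf{Step 3.} We show that the acceleration cannot stop. Equation \eqref{vol} says that
\begin{equation}\label{first}
\int m\,d\,h'(Y)\ud s=0 .
\end{equation}
We differentiate this in $t$, use $(\partial_t+\partial_s)Y=r(t)$ and $(\partial_t+\partial_s)d=r'(t)$, and integrate by parts in $s$:
\begin{equation}\label{second}
G[r]\,r'=\int\Lambda\,m\,d\,h'(Y)\ud s-r\int m\,d\,h''(Y)\ud s .
\end{equation}
Let $s_*$ be given by $Y(s_*)=y_*$. By \eqref{first} we may replace $\Lambda$ by $\Lambda-\Lambda(s_*)$, which has the sign of $h'(Y)$. So the first integral in \eqref{second} is nonnegative. The second integral is negative, by \eqref{first} and Lemma \ref{lh}(iii).

Suppose that $t_*$ is finite and $r$ is bounded. By \eqref{Gr} the solution extends smoothly past $t_*$. The argument just given applies at $t=t_*$ and shows that $r'(t_*)>0$. This contradicts the definition of $t_*$.

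\textbf{Step 4.} Suppose that $t_*=+\infty$. Then $r$ increases to a limit $r_\infty\in(\kappa,+\infty]$, and dominated convergence gives $S(\kappa)=S(r_\infty)$. This is impossible, since $S$ decreases strictly to $0$ on $[\kappa_c,+\infty)$. Thus $t_*$ is finite and $r\to+\infty$. After a translation in time, which rescales the argument of $\phi$, we may take $t_*=0$. We define $\phi$ on $[0,1)$ by $\phi(e^{zt})=\int_{-\infty}^t(r-\kappa)\ud t'$.

The strain $\Gamma$ has a finite limit at $0$. Otherwise $Y(s)\to+\infty$ for each $s>0$, and $\Theta[r]\to0$. Dividing \eqref{vol} by $r(t)$, we get $G[r]\to0$ by dominated convergence.

Finally, $|\partial_tG[r]|=|\int m\,d\,h''(Y)\ud s|\le Cr$, so $G[r](t)\le C(\Gamma(0)-\Gamma(t))$. With \eqref{Gr} this gives $-\frac{\mathrm d}{\mathrm dt}(\Gamma(0)-\Gamma(t))^2\ge c$, and the last assertion follows.
\end{proof}

The next Lemma shows that after time $0$ the stress must drop, whatever the strain does.

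\begin{lemma}\label{fail}
There are $c_*,C_*>0$ with the following property. Let $0<\tau<1$, let $\gamma:(-\infty,\tau)\to\R$ be measurable, and let $\theta(t)=\int m(s)h(\gamma(t)-\gamma(t-s))\ud s$. Then
\[
\int_0^\tau\big(\theta-S(\kappa)\big)\ud t\le-c_*\tau^2\log\frac1\tau+C_*\tau^2+C_*\int_{-\infty}^0e^t\min\{1,|\gamma-\Gamma|\}\ud t .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $Y_0(s)=\Gamma(0)-\Gamma(-s)$ and $\Psi(y)=\int m(s)h(y+Y_0(s))\ud s$. This is the stress after a sudden strain $y$ at time $0$. We claim that
\begin{equation}\label{max}
\Psi(y)\le S(\kappa)-c\min\{1,y^2\}\quad\text{for all }y\in\R .
\end{equation}
By Proposition \ref{creep}, $\Psi(0)=S(\kappa)$ and $\Psi'(0)=0$. Lemma \ref{lh}(iii), with $Y=y+Y_0$ and $d=1$, gives $\Psi''+\frac3{10}\Psi'<0$ for $y\ge0$. Hence $\Psi''(0)<0$, and $\Psi'<0$ for $y>0$. For $y<0$, choose $t'<0$ with $\Gamma(t')=\Gamma(0)+y$. Since $\Gamma$ increases and $m$ decreases,
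\[
\Psi(y)=\int_{-\infty}^0m(-t)\,h\big(\Gamma(t')-\Gamma(t)\big)\ud t<\int_{-\infty}^{t'}m(t'-t)\,h\big(\Gamma(t')-\Gamma(t)\big)\ud t=S(\kappa).
\]
As $\Psi(\pm\infty)=0<S(\kappa)$, the claim follows.

\textbf{Step 2.} The function $h$ is bounded and Lipschitz, and $\int_s^\infty m\le Ce^{-s}$. So replacing $\gamma$ by $\Gamma$ on $(-\infty,0)$ changes $\int_0^\tau\theta\ud t$ by at most the last term in the statement. We may thus assume that $\gamma=\Gamma$ for $t<0$.

For $t>0$ put $y(t)=\gamma(t)-\Gamma(0)$, $\bar y=\min\{1,|y|\}$ and $n_t(s)=m(s)-m(s+t)\ge0$. Then
\[
\theta(t)=\Psi(y(t))-\int n_t(s)\,h\big(y(t)+Y_0(s)\big)\ud s+\int_0^tm(t-t')\,h\big(y(t)-y(t')\big)\ud t' .
\]
We have $\int n_t\ud s=\int_0^tm\ud s\le C\sqrt t$. For $t\le s\le1$, Lemma \ref{lm} gives $n_t(s)\ge t|m'(2s)|\ge cts^{-3/2}$, and Proposition \ref{creep} gives $h(Y_0(s))\ge c\sqrt s$. Hence $\int n_th(Y_0)\ud s\ge ct\log(1/t)$. With \eqref{max} we obtain
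\[
\theta(t)-S(\kappa)\le-c\bar y(t)^2-ct\log\frac1t+C\sqrt t\,\bar y(t)+C\int_0^tm(t-t')\bar y(t')\ud t' .
\]
We integrate over $(0,\tau)$ and use $-c\bar y^2+C\sqrt\tau\,\bar y\le C'\tau$.
\end{proof}

\section{Proof of the main results.}\label{s6}

\subsection{Proof of Theorem \ref{T1}.}

The function $v=V+w$ solves \eqref{P} if and only if $w$ solves \eqref{W} with $t_0=0$ and
\[
\bar r=V_x,\qquad q=\Theta[V_x]-S(V_x)+\int_0^x(f_1-\rho V_t)\ud x' .
\]
Take $\lambda=0$ and $T_0=T_1=+\infty$. Condition \eqref{good} holds because $\eta_\kappa(0)=S'(\kappa)$. For small $\mathcal D$, hypothesis $(A_2)$ follows from the Sobolev inequality in $t$.

We have $|I_{\bar r}(t,s)-s\bar r(t)|\le sI_{|\bar r_t|}(t,s)$, which bounds $\Theta[\bar r]-S(\bar r)$ in $L^2(\R)$ by $C\mathcal D$. Each term in the derivatives of $\Theta[\bar r]$ and $S(\bar r)$ of orders $1$ to $7$ contains a time derivative of $\bar r$. We estimate one such factor in $L^2$ and the others in $L^\infty$. This gives $[q]\le C\mathcal D$, and Proposition \ref{cor} ends the proof. \qed

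\subsection{Proof of Theorem \ref{T2}.}

We shift the time so that the disturbance starts at some $t_0<0$ and the breakdown occurs near $t=0$.

\textbf{Step 1.} \emph{Choice of the layer.} Let $N=k+2$. Let $\bar z$ be the supremum of $z_{V'(x)}$ over the points $x\in\Omega$ with $|V'(x)|>\kappa_c$. Choose such a point $x_0$ and a number $\lambda$ so that, with $\kappa_0=V'(x_0)$ and $z=z_{\kappa_0}$,
\[
\bar z<\lambda<\Big(1+\frac1{2N}\Big)z .
\]
Changing the sign of $v$ if necessary, we assume that $\kappa_0>\kappa_c$. By Lemma \ref{flow}(iii) and continuity, \eqref{good} holds on a compact neighbourhood $\J$ of $V'(\overline\Omega)$. Let $\phi$ and $\Gamma$ be given by Proposition \ref{creep} for $\kappa_0$, and let $M_0=\sup_{0<\xi\le1}|\phi(\xi)|/\xi$.

Three small parameters will be chosen in the following order: a time $t_2\in(0,\varepsilon/2)$, a time $t_1\in(-t_2,0)$, and a width $\delta>0$. The symbol $o(1)$ refers to $\delta\to0$ with $t_1,t_2$ fixed. In Steps 2 and 3 the constants may depend on $t_1$, but not on $\delta$.

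\textbf{Step 2.} \emph{The approximate solution and the force.} Let $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$. Define $t_f$ by $e^{zt_f}=\delta^N$, and let $t_0=2t_f$. For $t\le t_1$ set
\begin{gather*}
E^0(x,t)=\phi\Big(\chi\Big(\frac{x-x_0}\delta\Big)e^{zt}\Big),\qquad E=\zeta(t-t_0)E^0,\\
\bar v=V+\int_0^xE_t\ud x'-x\int_0^1E_t\ud x',\qquad \bar r=\bar v_x,\qquad
\bar q=\Theta[\bar r]-S(V')-\rho\int_0^x\bar v_t\ud x' .
\end{gather*}
Then $\bar v=V$ on $\partial\Omega$ and for $t\le t_0$, and $\rho\bar v_t=\Theta[\bar r]_x+f_0-\bar q_x$.

The function $E^0$ vanishes outside the layer $|x-x_0|<\delta$, and its time derivatives are $O(e^{zt})$. For each $x$, the history $\kappa_0+E^0_t$ is either the constant $\kappa_0$ or a delayed copy of $\Gamma'$. Therefore $\Theta[\kappa_0+E_t^0]=S(\kappa_0)$. The derivative of $\Theta[\kappa+E_t^0]-S(\kappa)$ with respect to $\kappa$ is $O(e^{zt})$, and $V'-\kappa_0=O(\delta)$ in the layer. It follows that
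\[
\Theta[V'+E^0_t]-S(V')=O(\delta e^{zt}),\qquad \bar r=V'+E^0_t+O(\delta e^{zt}+\delta^{2N}),\qquad \bar v-V=O(\delta e^{zt}).
\]
These estimates remain true after any number of differentiations in $t$. Hence
\begin{equation}\label{qbar}
|\partial_t^j\bar q|\le C\delta e^{zt}\quad\text{for }t_f\le t\le t_1,\ 0\le j\le7 .
\end{equation}

We now split the error by setting
\[
f_1=-\big(1-\zeta(t-t_f)\big)\bar q_x,\qquad q=\zeta(t-t_f)\,\bar q .
\]
The force $f_1$, extended by zero, is smooth and vanishes for $t\notin(t_0,t_f+1)$. Its derivatives of order at most $k$ are $O(\delta^{-k-1}e^{zt})$. So $\|f_1\|_{H^k(\Omega\times\R)}\le C\delta^{N-k-1}=C\delta$.

\textbf{Step 3.} \emph{Proof of (i).} The function $v=\bar v+w$ solves \eqref{P} if and only if $w$ solves \eqref{W}. We apply Proposition \ref{cor} with $T_1=t_1$. Hypothesis $(A_2)$ holds for a sufficiently negative $T_0$ which does not depend on $\delta$. Outside the layer, $G[\bar r]=G[V']+O(\delta)$. Inside it,
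\[
G[\bar r]=G[\kappa_0+E_t^0]+O(\delta)\ge S(\kappa_0)/\Gamma'(t_1)-C\delta .
\]
So $(A_3)$ holds with $B$ independent of $\delta$. By \eqref{qbar} and the choice of $\lambda$,
\[
[q]\le C\delta\,e^{-(\lambda-z)t_f}\le C\delta^{1/2}.
\]
For small $\delta$ we obtain a unique solution up to time $t_1$. It is hyperbolic, and
\begin{equation}\label{close}
|v_x-\bar r|\le C\delta^{1/2}e^{zt}\quad\text{for }t\le t_1 .
\end{equation}
Thus $v-V$ and $\Theta[v_x]-S(V')$ are $o(1)$ for $t\le t_1$, and $v_x-V'=o(1)$ for $t\le t_f+1$. For $|x-x_0|<\delta/2$ and $t=t_1$ we have $v_x=\Gamma'(t_1)+o(1)$ and $G[v_x]=G[\Gamma'](t_1)+o(1)$. By Proposition \ref{creep}, assertion (i) holds if $|t_1|$ and then $\delta$ are small. The times in the statement are $\tau_0=t_f+1-t_0$, $\tau_1=t_1-t_0$ and $\tau_2=t_2-t_0$.

\textbf{Step 4.} \emph{The condition $G\ge0$ confines the strain.} To prove (ii), suppose that for a sequence $\delta\to0$ there is a solution $v$ up to time $t_2$ with $G[v_x]\ge0$. Set
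\[
U(x,t)=\int_{-\infty}^t(v_x-V')\ud t' .
\]
For almost every $x$, both $U$ and $G[v_x]$ are continuous in $t$. Up to time $t_1$, $v$ is the solution of Step 3, so by \eqref{close}
\begin{equation}\label{past}
|U-E|\le o(1)\,e^{zt},\qquad|E|\le M_0e^{zt}\qquad\text{for }t\le t_1 .
\end{equation}

For $\kappa\in V'(\overline\Omega)$ let
\[
\Phi_\kappa(y)=\int m(s)h(\kappa s+y)\ud s,\qquad W_\kappa(y)=\int_0^y\big(\Phi_\kappa-\Phi_\kappa(0)\big)\ud y' .
\]
Recall that $y^2h'(y)\to-1$, so that $y^2|h'(y+a)|\le C(1+a^2)$. By dominated convergence, for every large $M$ there is $c>0$ such that
\begin{equation}\label{far}
\int m(s)\,h'\big(\kappa s\pm M-b(s)\big)\ud s\le-c
\end{equation}
for all these $\kappa$ and all measurable $b$ with $|b|\le M_0+1$. In particular $\Phi'_\kappa$ takes negative values on both sides of $0$, while $\Phi_\kappa'(0)=G[\kappa]>0$.

Choose $y_+$ slightly larger than $\inf\{y>0:\Phi_\kappa'(y)<0\}$, with $\Phi'_\kappa(y_+)<0$, and choose $y_-<0$ in the same way. Then, for some $c_1>0$,
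\begin{equation}\label{well}
\Phi_\kappa'(y_\pm)\le-c_1,\qquad W_\kappa(y)\ge c_1y^2\quad\text{for }y_-\le y\le y_+ .
\end{equation}
The same $y_\pm$ serve for neighbouring values of $\kappa$. By compactness we may take $c_1$ independent of $\kappa$, and fix $M>M_0+1$ in \eqref{far} larger than all the $|y_\pm|$. None of these constants depends on $t_1,t_2,\delta$.

Let $\tilde U=U$ for $t\le t_1$ and $\tilde U=0$ for $t>t_1$. For $t_1\le t\le t_2$ and $\kappa=V'(x)$,
\[
0\le G[v_x](x,t)\le\int m(s)\,h'\big(\kappa s+U(x,t)-\tilde U(x,t-s)\big)\ud s+C\sqrt{t_2},
\]
with an absolute constant $C$. By \eqref{past}, $|\tilde U|\le M_0+1$ everywhere and $\tilde U=o(1)$ outside the layer. Take $t_2$ small. Then \eqref{far} shows that $U$ cannot reach $\pm M$, and \eqref{well} shows that outside the layer it cannot reach $y_\pm$. By continuity, for $t\le t_2$,
\begin{equation}\label{trap}
|U|\le M\ \text{ in }\Omega,\qquad W_{V'}(U)\ge c_1U^2\ \text{ outside the layer}.
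\end{equation}

\textbf{Step 5.} \emph{Relative energy.} Let $H$ be a primitive of $h$ and, for $\kappa=V'(x)$, let
\[
R(s,y)=H(\kappa s+y)-H(\kappa s)-h(\kappa s)y .
\]
Then $\int m\,R(s,y)\ud s=W_\kappa(y)$, $|R|+|R_s|\le Cy^2$ and $|R_y|\le C|y|$. The function $R(s,y)/y^2$ is continuous, and it is positive at $s=0$. So $R\ge0$ for $|y|\le2M$ and $s\le s_0$, if $s_0$ is small. With $\theta=\Theta[v_x]$, the computation that gave \eqref{id} yields
\[
\int_{-\infty}^T\big(\theta-S(\kappa)\big)U_t\ud t=\int m\,R\big|_{t=T}\ud s+\int_{-\infty}^T\!\!\int\big(|m'|R-mR_s\big)\ud s\ud t,
\]
where $R$ and $R_s$ are evaluated at $(s,U(t)-U(t-s))$. We discard the nonnegative contributions of $R$ for $s\le s_0$. Taking $s_0$ small and arguing as in Lemma \ref{gar}(i), we get
\[
\int_{-\infty}^T\big(\theta-S(\kappa)\big)U_t\ud t\ge W_\kappa(U(T))-\frac{c_1}2U(T)^2-C\int_{-\infty}^TU^2\ud t .
\]

Now multiply the equation $\rho(v-V)_t=(\theta-S(V'))_x+f_1$ by $v-V$ and integrate. The work of $f_1$ is $o(1)$ by Steps 2 and 3. By \eqref{past}, $\int_{-\infty}^{t_1}\|U\|_{L^2}^2\ud t=o(1)$. By \eqref{trap}, $\int_\Omega W_{V'}(U)\ud x\ge c_1\|U\|_{L^2}^2-C\delta$. Hence, for $t_1\le T\le t_2$,
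\[
\frac\rho2\|v(T)-V\|_{L^2}^2+\frac{c_1}2\|U(T)\|_{L^2}^2\le o(1)+C\int_{t_1}^T\|U\|_{L^2}^2\ud t .
\]
By Gronwall's lemma, $v-V$ and $U$ tend to $0$ in $L^2(\Omega)$, uniformly for $t\le t_2$.

\textbf{Step 6.} \emph{Conclusion.} Let $Z(x)=\int_0^{t_2}(\theta-S(V'))\ud t$. We have $\|Z\|_{L^2}\le C\sup_t\|U\|_{L^2}$ and $Z'=\rho\big(v(\cdot,t_2)-v(\cdot,0)\big)$. By Step 5, $Z\to0$ in $H^1(\Omega)$, and hence uniformly.

On the other hand, let $|x-x_0|<\delta/2$. By \eqref{past}, the strain $\gamma(t)=V'(x)t+U(x,t)$ satisfies $|\gamma-\Gamma|\le C\delta|t|+o(1)$ for $t\le t_1$. Also $S(V'(x))=S(\kappa_0)+O(\delta)$. Lemma \ref{fail} gives, for almost every such $x$,
\[
Z(x)\le-c_*t_2^2\log\frac1{t_2}+C_*t_2^2+C_*|t_1|+o(1).
\]
We take $t_2$ so small that $c_*\log(1/t_2)\ge C_*+2$, and then $t_1$ with $C_*|t_1|\le t_2^2$. This gives $Z(x)\le-t_2^2+o(1)$, a contradiction. So (ii) holds for all small $\delta$. \qed

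\section{Appendix.}

We prove Lemma \ref{lh}. All the numerical inequalities below can be checked by hand.

\textbf{Step 1.} \emph{Proof of (i).} Let $H(y)=\int_0^yh$, and let $X$ be a standard Gaussian vector in $\R^3$. Then $2H(y)$ is the expectation of $\log\big((X_1+yX_2)^2+X_2^2+X_3^2\big)-\log|X|^2$. Frullani's formula and the substitution $\xi^2=1/(1+\tau)$ give
\begin{align*}
H(y)&=\frac12\int_0^\infty\Big[(1+\tau)^{-3/2}-(1+\tau)^{-1/2}\big((1+\tau)^2+\tau y^2\big)^{-1/2}\Big]\frac{\mathrm d\tau}\tau\\
&=\int_0^1\frac{\xi^2}{1-\xi^2}\Big[1-(1+\mu y^2)^{-1/2}\Big]\ud\xi,\qquad \mu=\xi^2(1-\xi^2)\le\tfrac14 .
\end{align*}
In particular $h'(0)=\int_0^1\xi^4\ud\xi=1/5$. The substitution $b=1/(\sqrt\mu\sin\alpha)$ shows that
\[
1-(1+\mu y^2)^{-1/2}=\frac2\pi\int_{1/\sqrt\mu}^\infty\frac{y^2}{b(b^2+y^2)}\,\frac{\mathrm db}{\sqrt{\mu b^2-1}} .
\]
We exchange the integrals and put $2\xi^2=1+\sqrt{1-4/b^2}\,\cos\alpha$. This gives
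\[
H(y)=\int_2^\infty\frac{y^2\,P(b)}{b(b^2+y^2)}\ud b,\qquad P(b)=\frac1{\pi b}\int_0^\pi\frac{\xi}{1-\xi^2}\ud\alpha,\qquad P(2)=\frac1{\sqrt2}.
\]
Next we write
\[
\frac\xi{1-\xi^2}=\frac1{1-\xi^2}-\frac1{1+\xi}=\frac1{1-\xi^2}-\frac1\pi\int_0^\infty\frac{\sqrt\tau\ud\tau}{(1+\tau)(\xi^2+\tau)}
\]
and integrate in $\alpha$, to obtain
\[
P(b)=1-\frac1\pi\int_0^\infty\frac{\sqrt\tau\ud\tau}{(1+\tau)\sqrt{1+b^2\tau(1+\tau)}} .
\]
So $P$ increases from $1/\sqrt2$ to $1$. Extended by $0$ for $b<2$, it is the distribution function of a probability measure $\Pi$. Finally $h=H'=-\int_2^\infty P\,\partial_bh_b\ud b=\int h_b\ud\Pi$, and $\int b^{-2}\ud\Pi=h'(0)$.

\textbf{Step 2.} \emph{Proof of (ii).} Write $\Pi=0.7\,\delta_2+\Pi'$. The positive measure $\Pi'$ has mass $0.3$, and $\int b^{-2}\ud\Pi'=0.025$. Let $\psi=-h''-0.3h'$, and let $\psi_b$ be the same expression for $h_b$. With $x=y/b$,
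\[
\psi_b(y)=\frac2{b^3}\,\frac{3x-x^3+0.15\,b\,(x^4-1)}{(1+x^2)^3}.
\]
For $b=2$ the numerator is $n(x)=0.3x^4-x^3+3x-0.3$. For $x\ge\frac12$ we have
\begin{align*}
60\,n(x)-x^{-2}(1+x^2)^3&\ge17x^4-60x^3-3x^2+130x\\
&=x\big[(x-2.4)^2(17x+21.6)+2.76x+5.584\big]>0 .
\end{align*}
Hence $y^2\psi_2(y)>1/60$ for $y\ge1$, and $\psi_b(y)\ge0$ for $y\ge b\ge2$. For $0\le y\le b$ we have $\psi_b\ge-0.3h_b'$. Since $h_b'\le\min\{b^{-2},1/(8y^2)\}$, we conclude that
\begin{equation}\label{psi}
y^2\psi(y)>\frac{0.7}{60}-\frac{0.09}8>0\ \text{ for }y\ge1,\qquad\psi\ge0.7\,\psi_2-0.0075\ \text{ for }y\ge0 .
\end{equation}
So $e^{0.3y}h'(y)$ is strictly decreasing for $y\ge1$, while $h'>0$ on $[0,2)$ by (i). At $y=2.22$ we have $y^2h_2'(y)<-0.057$, and therefore $y^2h'(y)<-0.0399+0.3/8<0$. Since $2.22<\pi/\sqrt2$, this proves (ii).

\textbf{Step 3.} \emph{Proof of (iii).} For $0\le x\le0.3$ we have
\[
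\frac{n(x)}{(1+x^2)^3}\ge\frac{3-x^2}{(1+x^2)^3}\,x-0.3\ge2.2x-0.3 .
\]
On $[0.3,0.75]$ the function $n(x)-0.36(1+x^2)^3$ is concave, and it is positive at both ends. By \eqref{psi} it follows that
\[
\psi(y)\ge\psi_0(y):=\min\{0.19y-0.06,\ 0.054\}\quad\text{for }0\le y\le\tfrac32 .
\]
The negative and positive parts of $\psi_0$ satisfy
\begin{equation}\label{num}
\int_0^{3/2}\psi_0^-\,\frac{\mathrm dy}{\sqrt y}=0.08\sqrt{6/19}<0.045,\qquad\int_0^{3/2}\psi_0^+\,\frac{\mathrm dy}{\sqrt y}>0.059 .
\end{equation}

We must show that $\int m\,d\,\psi(Y)\ud s>0$. The function $Y$ is increasing, and $\psi(Y)>0$ where $Y\ge\frac32$. If $Y(0)\ge\frac32$ we are done. Otherwise let $Y(s_2)=\frac32$, so that $s_2\le0.9$. By concavity $Y(s)\ge3s/(2s_2)$ on $[0,s_2]$. Let $s_1$ be the point where $\psi_0(3s/(2s_2))$ changes sign. As $\psi_0$ and $d$ are nondecreasing,
\[
\int_0^{s_2}m\,d\,\psi(Y)\ud s\ge d(s_1)\int_0^{s_2}m(s)\,\psi_0\Big(\frac{3s}{2s_2}\Big)\ud s .
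\]
The last integral is positive by Lemma \ref{lm}(ii) and \eqref{num}, since $0.8\times0.059>0.045$.

\textbf{Step 4.} \emph{Proof of (iv).} Let $z=\alpha+i\beta$ with $\alpha,\beta>0$. For a positive weight $\varpi$ set
\[
F_\varpi(z)=\int_0^\infty\frac{\varpi(k)\ud k}{k^2+z^2},\qquad A[\varpi]=-\im\big(zF_\varpi(z)\big),\qquad B[\varpi]=\alpha^2F_\varpi(\alpha)-|z|^2\re F_\varpi(z).
\]
Since $h_1(y)=\int_0^\infty e^{-k}\sin ky\ud k$, the Laplace transform of $h_1'$ is $zF_{\varpi_1}(z)$, where $\varpi_1=ke^{-k}$. The first integral in (iv) is affine in $l$. It equals $\beta A[\varpi_1]$ for $l=0$ and $B[\varpi_1]$ for $l=\alpha$. It suffices to show that these two numbers are positive.

The functionals $A$ and $B$ are integrals of $\varpi$ against the kernels
\[
\frac{\beta(|z|^2-k^2)}{|k^2+z^2|^2}\qquad\text{and}\qquad\frac{\beta^2\big[4\alpha^4-(k^2+\alpha^2-\beta^2)(k^2+2\alpha^2)\big]}{(k^2+\alpha^2)\,|k^2+z^2|^2}.
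\]
Each kernel changes sign exactly once for $k>0$, from positive to negative. We compare $\varpi_1$ with $\varpi_2=k^2/(k^2+a^2)^2$, where $a=6/5$. The ratio $\varpi_1/\varpi_2$ is strictly decreasing, because
\[
(k+1)(k^2+a^2)-4k^2=k^3-3k^2+1.44k+1.44>(k-1.73)^2(k+0.46)\ge0 .
\]
By \eqref{rule}, it is enough to check that $A[\varpi_2]\ge0$ and $B[\varpi_2]\ge0$.

We have $F_{\varpi_2}(z)=\pi/\big(4a(a+z)^2\big)$. Hence $A[\varpi_2]\ge0$ whenever $|z|\ge a$, and in particular for $\beta\ge\sqrt2$. With $\mu=(a+\alpha)^2$, the number $B[\varpi_2]$ has the sign of $\beta^2(\mu+\alpha^2)-\mu(\mu-3\alpha^2)$. For $\beta^2\ge2=\frac{25}{18}a^2$ and $x=\alpha/a$, this is at least
\[
\frac{a^4}{18}\big[7+(36x^3-22x)+(36x^4-4x^2)\big]\ge\frac{a^4}{18}\Big[7-6.7-\frac19\Big]>0 .
\]
This proves the first inequality in (iv). If $\alpha\ge a$, then $A[\varpi_1]=\int_0^\infty h_1'(y)e^{-\alpha y}\sin\beta y\ud y>0$ for every $\beta>0$. Dividing by $\beta$ and letting $\beta\to0$ gives the second. \qed

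\end{document}
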